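\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
\textbf{A short proof of Oganesyan's theorem on some commuting\\
differential operators of rank 2}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Two commuting ordinary differential operators $L$, $M$ of positive orders
satisfy a polynomial relation $R(L,M)=0$ \cite{BC}. Their joint eigenvalues
lie on the \emph{spectral curve} $R(z,w)=0$, and the dimension of the joint
eigenspace over a generic point of this curve is the \emph{rank} of the pair.

Pairs of rank greater than one were classified by Krichever \cite{Kr}, but
their coefficients are hard to find. Dixmier \cite{Di} gave examples with an
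elliptic spectral curve. For such curves the rank 2 problem was solved by
Krichever and Novikov \cite{KN}, and the rank 3 problem by Mokhov \cite{Mo}.
Mironov \cite{Mi} found pairs of rank 2 and arbitrary genus by means of a
fifth order equation attached to the operator $(\partial_x^2+V)^2+W$.

Oganesyan \cite{Og} (see also \cite{Og2}) applied this equation to
\[
L_4=\partial_x^4+u(x).
\]
Here $u$ is meromorphic in a domain $\Omega\subset\mathbb C$. At a pole $a$
we write
\[
u(x)=\sum_j\varphi_j\,(x-a)^j .
\]
The purpose of this paper is to give a short proof of his main theorem, in
the following form. The rank of the pair plays no role, and the coefficients
of $M$ need only be analytic in some disc in $\Omega$.

\begin{theorem}\label{main}
Let $L_4$ commute with a differential operator $M$ of order $4g+2$. Then $u$
has no isolated pole at infinity. Every finite pole of $u$ has order $4$, and
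at such a pole
\begin{itemize}
\item[1)] $\varphi_{-4}=n(4n+1)(4n+3)(4n+4)$ for an integer $n$ with
$1\le n\le g$;
\item[2)] $\varphi_{4k-l}=0$ for $k=0,\dots,n$ and $l=1,2,3$;
\item[3)] $\varphi_j=0$ for every odd $j$.
\end{itemize}
\end{theorem}

Theorem 1.1 of \cite{Og} states 3) for odd $j<4g$. This restriction is not
essential, since $M$ can be multiplied by a power of $L_4$.

\begin{corollary}\label{cor}
Under the hypothesis of Theorem \ref{main} the following holds.
\begin{itemize}
\item[1)] If $n=g$ at a pole $a$, then $u(a+ix)=u(a+x)$ for small $x$.
\item[2)] If $u$ is rational and not constant, then
$u=n(4n+1)(4n+3)(4n+4)(x-a)^{-4}+C$ for some constants $a$, $C$.
\end{itemize}
\end{corollary}

Let us compare the two proofs; we refer throughout to the arXiv text of
\cite{Og}. There the coefficients $\varphi_{-l}$, $\varphi_{4-l}$,
$\varphi_{4m-l}$ with $m\le n$, and $\varphi_{4m-l}$ with $m>n$ are treated in
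four successive stages, with separate cases for even and odd $l$. The central
point is that a certain recursively defined number is not zero (Lemma 3.5 of
that paper). For odd $l$ this is referred to a calculation which is not
carried out.

We instead compare $u(a+x)$ with $u(a+\zeta x)$, where $\zeta=-1$ or
$\zeta=i$. Only the leading term of the difference has to be followed, so
there is no induction over the Laurent coefficients of $u$. The required
nonvanishing is then proved in all cases at once, by a three-term relation
with positive coefficients. No outside result is used.

The equation in Section 2 and its first integral are due to Mironov
\cite{Mi}. Lemmas \ref{order} and \ref{lead} follow Oganesyan, and recursion
\eqref{b} is a form of formula (12) in \cite{Og}. Arguing from the first
Laurent coefficient that breaks a symmetry is familiar for Schr\"odinger
operators, see \cite{DG}. Recurrences for moments in a Newton basis, as in
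Lemma \ref{key}, are a standard device for orthogonal polynomials on quadratic
lattices, see \cite{Su,Wi}. Our contribution is the uniform reduction to
\eqref{b} and the sign argument of Lemma \ref{key}.

\section{Commuting differential operators of rank 2}

From now on $L_4$ commutes with an operator $M$ of order $4g+2$. Put
\[
Df=uf'+\tfrac12u'f-\tfrac14f^{(5)} .
\]
The next lemma is Mironov's equation for $V=0$. We derive it directly, so
that no assumption on the spectral curve is needed.

\begin{lemma}\label{chain}
There are polynomials $f_0,\dots,f_{g+1}$ in $u,u',u'',\dots$, with constant
coefficients, such that
\begin{equation}\label{f}
f_0=1,\qquad f_{k+1}'=Df_k\quad(0\le k\le g),\qquad f_{g+1}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Work in a disc where all coefficients are analytic. Write
$M=\sum_{k=0}^gP_kL_4^k$ with $\operatorname{ord}P_k\le3$, so that
$\operatorname{ord}P_g=2$, and put
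\[
P=\sum_k z^kP_k=p\,\partial_x^3+q\,\partial_x^2+r\,\partial_x+s,\qquad U=u-z .
\]
If $\psi^{(4)}=-U\psi$, then $M\psi=P\psi$, and hence $[L_4,P]\psi=0$.
Eliminate $\psi^{(4)},\psi^{(5)},\psi^{(6)}$ from this equation. The
coefficients of $\psi''',\psi'',\psi'$ must vanish, and they are
\begin{align*}
E_3&=p^{(4)}+4q'''+6r''+4s',\\
E_2&=q^{(4)}+4r'''+6s''-4Up'-3U'p,\\
E_1&=r^{(4)}+4s'''-6Up''-8U'p'-3U''p-4Uq'-2U'q .
\end{align*}
In terms of $Q=q+\frac12p'$, the equation $E_1-E_2'+\frac12E_3''=0$ reads
\[
Q^{(5)}-4UQ'-2U'Q=0,\qquad\text{that is,}\qquad zQ'=DQ .
\]
Now $Q=f_0z^g+\dots+f_g$, where $f_0$ is the leading coefficient of $M$.
Comparing powers of $z$ we get $f_0'=0$, and after rescaling $M$ we get
\eqref{f}.

Finally, the $x$-derivative of $2QQ^{(4)}-2Q'Q'''+(Q'')^2-4UQ^2$ is
$2Q(Q^{(5)}-4UQ'-2U'Q)=0$. For $1\le k\le g$ the coefficient of $z^{2g+1-k}$
in this first integral is $8f_k$ plus a differential polynomial in
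$u,f_1,\dots,f_{k-1}$. By induction $f_k$ is a differential polynomial in $u$.
\end{proof}

In particular, the $f_k$ are meromorphic wherever $u$ is, and \eqref{f} holds
throughout $\Omega$.

\section{Proof of Theorem \ref{main} and the corollary}

\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{order}
Every finite pole of $u$ has order $4$, and $u$ has no isolated pole at
infinity.
\end{lemma}

\begin{proof}
Suppose that $u$ has a pole of order $d$, either at infinity, or at a finite
point with $d\ne4$. Then $f_1=\frac12u+\mathrm{const}$ has a pole there too.
Let $f_k$ have a pole of order $\nu\ge1$ at this point.

At a finite point, $uf_k'+\frac12u'f_k$ and $f_k^{(5)}$ have poles of the
exact orders $\nu+d+1$ and $\nu+5$, which are different. At infinity the first
expression has exact degree $\nu+d-1$, and the second has smaller degree. In
both cases $f_{k+1}$ again has a pole. By induction so does $f_{g+1}=0$,
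which is absurd.
\end{proof}

Fix a finite pole and move it to $x=0$. Dots will stand for higher powers of
$x$; the coefficient written before them is allowed to be zero. Introduce the
odd polynomial
\[
G(t)=\varphi_{-4}\,t-\tfrac14\,t(t^2-1)(t^2-4).
\]
Since $u=\varphi_{-4}x^{-4}+\dots$, for every integer $t$ we have
\begin{equation}\label{D}
D(c\,x^{2-t}+\dots)=-c\,G(t)\,x^{-t-3}+\dots
\end{equation}

\begin{lemma}\label{lead}
Statement 1) of the theorem holds. Moreover, $f_k=\alpha_kx^{-4k}+\dots$, where
\begin{equation}\label{alpha}
\alpha_0=1,\qquad (4k+4)\,\alpha_{k+1}=G(4k+2)\,\alpha_k .
\end{equation}
We have $G(4k+2)>0$ for $0\le k<n$, $\alpha_k>0$ for $k\le n$, and
$\alpha_k=0$ for $k>n$. The real zeros of $G$ are $0$ and $\pm(4n+2)$.
\end{lemma}

\begin{proof}
The form of $f_k$ and \eqref{alpha} follow by induction from \eqref{f} and
\eqref{D}. As $\alpha_{g+1}=0$, we have $G(4n+2)=0$ for some $n$ with
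$0\le n\le g$. This says that $\varphi_{-4}=n(4n+1)(4n+3)(4n+4)$, and $n\ge1$
because $\varphi_{-4}\neq0$. With $T=4n+2$ we now have
$4G(t)=t(T^2-t^2)(T^2+t^2-5)$, which gives the remaining assertions.
\end{proof}

Let $\zeta=-1$ or $\zeta=i$, and write $\tilde f(x)=f(\zeta x)$. Suppose that
$v=u-\tilde u$ is not identically zero. Since $\zeta^4=1$,
\[
v=c\,x^j+\dots,\qquad c\ne0,\qquad j\ge-3,\qquad 4\nmid j .
\]

\begin{lemma}\label{diff}
We have $f_k-\tilde f_k=c\,b_k\,x^{j+4-4k}+\dots$, where $b_0=b_{g+1}=0$ and
\begin{equation}\label{b}
(4k-j)\,b_{k+1}-G(4k-2-j)\,b_k=\bigl(4k-\tfrac j2\bigr)\alpha_k
\qquad(0\le k\le g).
\end{equation}
\end{lemma}

\begin{proof}
Because $\zeta^4=1$, the functions $\tilde f_k$ satisfy \eqref{f} with
$\tilde u$ in place of $u$, and $\tilde f_k=\alpha_kx^{-4k}+\dots$. So the
differences $\delta_k=f_k-\tilde f_k$ satisfy $\delta_0=\delta_{g+1}=0$ and
\[
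\delta_{k+1}'=D\delta_k+v\tilde f_k'+\tfrac12v'\tilde f_k .
\]
If $\delta_k$ has the stated form, then by \eqref{D} the right side is
\[
-c\,\Bigl(G(4k-2-j)\,b_k+\bigl(4k-\tfrac j2\bigr)\alpha_k\Bigr)x^{j-4k-1}+\dots
\]
The Laurent series of $\delta_{k+1}=f_{k+1}(x)-f_{k+1}(\zeta x)$ has no
constant term, and $j\ne4k$. Termwise integration completes the induction.
\end{proof}

\begin{lemma}\label{key}
$b_{n+1}\ne0$.
\end{lemma}

\begin{proof}
Put $y_k=4k-\frac j2$ and $h=2+\frac j2>0$. Then $y_k+h=4k+2$, and none of the
sums $y_k+y_l=4(k+l)-j$ is zero. For a real polynomial $R(y)$ solve
\begin{equation}\label{w}
w_0=0,\qquad
(y_k+y_0)\,w_{k+1}-G(y_k-h)\,w_k=y_k\,\alpha_k\,R(y_k)\quad(0\le k\le n),
\end{equation}
and set $\Lambda(R)=w_{n+1}$. This is a real linear functional, and
$\Lambda(1)=b_{n+1}$ by \eqref{b}. We evaluate it on the polynomials
\[
e_m(y)=\prod_{l=0}^{m-1}(y^2-y_l^2),\qquad e_0=1 .
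\]
Since $e_m(y_k)=0$ exactly when $k<m$,
\begin{equation}\label{top}
\Lambda(e_{n+1})=0,\qquad
\Lambda(e_n)=\frac{y_n\,\alpha_n\,e_n(y_n)}{y_n+y_0}\ne0 .
\end{equation}

Fix $m$ with $0\le m<n$ and consider the sequence
\[
w_k=\alpha_k\,(y_k-y_m)\,e_m(y_k)
=\alpha_k\prod_{l=0}^{m}(4k-4l)\prod_{l=0}^{m-1}(4k+4l-j).
\]
It has $w_0=0$, and also $w_{n+1}=0$ because $\alpha_{n+1}=0$. Shifting the
index $l$ in the two products and using \eqref{alpha}, we find
\[
(y_k+y_0)\,w_{k+1}=G(y_k+h)\,\alpha_k\,(y_k+y_m)\,e_m(y_k).
\]
Thus $w_k$ solves \eqref{w} for $R=e_mS$, where
\[
S(y)=\frac{(y+y_m)\,G(y+h)-(y-y_m)\,G(y-h)}{y}.
\]
Hence $\Lambda(e_mS)=0$.

Since $G$ is odd, $S$ is an even polynomial. Put $t=y_m+h=4m+2$. Expanding
$G(y\pm h)$ gives
\[
-2S(y)=(4h+t)\,y^4+(10h^2t-10h-5t)\,y^2+\mathrm{const}.
\]
Therefore $S=A-B\,(y^2-y_m^2)-C\,(y^2-y_m^2)(y^2-y_{m+1}^2)$, where
\begin{gather*}
A=S(y_m)=2G(4m+2)>0,\qquad 2C=4h+t>0,\\
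2B=(4h+t)(y_m^2+y_{m+1}^2)+10h^2t-10h-5t>0 .
\end{gather*}
The last inequality holds because $y_{m+1}-y_m=4$, so that
$y_m^2+y_{m+1}^2\ge8$. The relation $\Lambda(e_mS)=0$ becomes
\[
A\,\Lambda(e_m)=B\,\Lambda(e_{m+1})+C\,\Lambda(e_{m+2}),\qquad A,B,C>0 .
\]
Start from \eqref{top} and take $m=n-1,\dots,0$ in turn. Each $\Lambda(e_m)$
is nonzero and has the sign of $\Lambda(e_n)$. In particular
$b_{n+1}=\Lambda(e_0)\ne0$.
\end{proof}

We can now finish the proof. For $n<k\le g$ the right side of \eqref{b}
vanishes. Since $b_{n+1}\ne0$ and $b_{g+1}=0$, we must have $G(4k-2-j)=0$ for
one of these $k$. The zeros $\pm(4n+2)$ of $G$ would give $4\mid j$, so
$4k-2-j=0$. We have shown:
\begin{equation}\label{conclusion}
\text{if } u\not\equiv\tilde u,\text{ then } u-\tilde u
\text{ starts with } x^{4k-2}\text{ for some } k \text{ with } n<k\le g .
\end{equation}
Recall that $u-\tilde u=\sum_\nu(1-\zeta^\nu)\varphi_\nu x^\nu$. For
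$\zeta=-1$ this series contains only odd powers, so by \eqref{conclusion} it
vanishes. This is statement 3). For $\zeta=i$ we obtain $\varphi_\nu=0$
whenever $\nu<4n+2$ and $4\nmid\nu$. This gives statement 2), and Theorem
\ref{main} is proved. \qed

\subsection{Proof of the corollary and an example}

If $n=g$, then there is no $k$ as in \eqref{conclusion}. Taking $\zeta=i$
proves part 1) of Corollary \ref{cor}.

Let $u$ be rational and not constant. By the theorem it is bounded at infinity
and even about each of its poles. Two distinct poles $a_1$, $a_2$ would give
it the period $2(a_1-a_2)$, which is impossible. So there is exactly one pole,
and the theorem determines its principal part. This proves part 2). \qed

\begin{example}
For $n=1$ we have $\varphi_{-4}=280$, and \eqref{b} gives $b_1=\frac12$ and
\[
8b_2=1680-j(j-1)(j-2)(j-3)=(8-j)(j+5)(j^2-3j+42).
\]
The roots $j=8$ and $j=-5$ show that Lemma \ref{key} needs both the condition
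$4\nmid j$ and a lower bound on $j$.
\end{example}

\end{document}
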